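\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\QS}{{\rm QS}}
\newcommand{\SQS}{{\rm SQS}}
\newcommand{\Ss}{{\rm SS}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\VMO}{{\rm VMO}}

\begin{document}

\title[Strongly symmetric homeomorphisms]{Composition and barycentric extension of strongly symmetric homeomorphisms without uniform continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30C62; Secondary 30F60, 30H35, 26A46}
\keywords{strongly symmetric homeomorphism, VMO function, Carleson measure, barycentric extension, BMO Teichm\"uller space}

\begin{abstract}
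Wei and Matsuzaki proved that the quotient $g\circ h^{-1}$ of two strongly symmetric homeomorphisms of the real line is strongly symmetric when $h^{-1}$ is uniformly continuous. We show that this assumption is necessary if $g$ is arbitrary, and we determine what happens without it. The quotient is always strongly symmetric below a polynomially decreasing scale, whose sharp exponent we find, and the set of all quotients is a group. We also prove, with no assumption of uniform continuity, that the barycentric extension of a strongly symmetric homeomorphism induces a vanishing Carleson measure. The same method shows that the barycentric section is real-analytic on the whole BMO Teichm\"uller space. Consequently, the BMO Teichm\"uller space of every Fuchsian group is contractible.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Several subspaces of the universal Teichm\"uller space are defined by placing the logarithm of the derivative of a quasisymmetric homeomorphism in a function space. The BMO Teichm\"uller space of Astala and Zinsmeister \cite{AZ} and the VMO Teichm\"uller space of Shen and Wei \cite{SW} are of this kind. The former is the same whether it is defined on the unit circle $\mathbb S$ or on the real line $\R$. The latter is not, because a homeomorphism of $\R$ can send short intervals near infinity to long ones.

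Let $\QS$ be the group of quasisymmetric homeomorphisms of $\R$. An element $h$ is strongly quasisymmetric, $h\in\SQS$, if it is locally absolutely continuous and $h'$ is an $A_\infty$-weight. It is strongly symmetric, $h\in\Ss$, if moreover $\log h'\in\VMO$. Modulo affine maps, these two classes form the BMO Teichm\"uller space $T_b$ and Shen's VMO Teichm\"uller space $T_v(\R)$ on the real line \cite{Sh}.

The class $\Ss$ is not a group \cite{WM19}. The main theorem of Wei and Matsuzaki \cite[Theorem 1]{WM} states that $g\circ h^{-1}\in\Ss$ if $g,h\in\Ss$ and $h^{-1}$ is uniformly continuous. Hence the set $\Ss_{\rm uc}$ of those $h\in\Ss$ for which $h$ and $h^{-1}$ are uniformly continuous is a group. Later, Liu and Shen \cite{LS} found another group in $\Ss$ by replacing VMO with CMO, the closure of the compactly supported continuous functions. See \cite[Section 10]{Mat} for a recent account.

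These results restrict the mappings so that the composition stays in $\Ss$. Our aim is to describe the composition of arbitrary elements. We first settle the role of uniform continuity. For $h\in\SQS$, let $\VMO_h$ be the space of BMO functions whose mean oscillation on an interval $I$ tends to $0$ uniformly as $|h(I)|\to0$.

\begin{theorem}\label{A}
For $g,h\in\SQS$, we have $g\circ h^{-1}\in\Ss$ if and only if $\log g'-\log h'\in\VMO_h$. For $h\in\Ss$, the following are equivalent:
\begin{enumerate}
\item[(a)] $h^{-1}$ is uniformly continuous;
\item[(b)] $g\circ h^{-1}\in\Ss$ for every $g\in\Ss$;
\item[(c)] $g\circ h^{-1}\in\Ss$ for every $g\in\Ss_{\rm uc}$;
\item[(d)] the closed set $\{[g]\in T_v(\R): g\circ h^{-1}\in\Ss\}$ has an interior point in $T_v(\R)$.
\end{enumerate}
\end{theorem}

The implication (a) $\Rightarrow$ (b) is the theorem of Wei and Matsuzaki, and the first assertion comes directly from an estimate in their proof. The converse implications say that, when (a) fails, $g\circ h^{-1}$ lies outside $\Ss$ for generic $g$.

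To see where it lies, we set
$$
\langle I\rangle=1+\max_{x\in I}|x|,\qquad |I|_a=|I|\,\langle I\rangle^{a-1}\qquad(a>0).
$$
Let $\VMO^a$ be the space of BMO functions whose mean oscillation on $I$ tends to $0$ uniformly as $|I|_a\to0$, and define
$$
\Ss^a=\{f\in\SQS:\log f'\in\VMO^a\},\quad
\Ss^\cup=\bigcup_{a>0}\Ss^a,\quad \Ss^\cap=\bigcap_{a>0}\Ss^a.
$$
The classes $\Ss^a$ increase with $a$, and $\Ss^1=\Ss$. We call $h\in\QS$ \emph{$K$-quasisymmetric} if it has a $K$-quasiconformal extension to the upper half-plane $\U$. The following composition theorem makes no assumption of uniform continuity.

\begin{theorem}\label{B}
$(1)$ If $g,h\in\Ss^a$ and $h$ is $K$-quasisymmetric, then $g\circ h^{-1}$ and $g\circ h$ belong to $\Ss^{aK^2}$. For every $a>0$ and $K>1$, the exponent $aK^2$ for $g\circ h^{-1}$ cannot be lowered.

$(2)$ The class $\Ss^\cup$ is the group generated by $\Ss$, and
$$
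\Ss^\cup=\{g\circ h^{-1}:g,h\in\Ss\}=\{g\circ h:g,h\in\Ss\}.
$$

$(3)$ An element $g\in\Ss$ satisfies $g\circ h\in\Ss$ for every $h\in\Ss$ if and only if $g\in\Ss^\cap$. The class $\Ss^\cap$ is a group.
\end{theorem}

We turn to quasiconformal extensions. Let $\mathcal M(\U)$ and $\mathcal M_0(\U)$ be the sets of Beltrami coefficients $\mu$ for which $|\mu|^2dxdy/y$ is a Carleson measure and a vanishing Carleson measure, respectively. Let $e(h)$ be the barycentric extension of Douady and Earle \cite{DE}, and $\mu_{e(h)}$ its complex dilatation. Cui and Zinsmeister \cite{CZ} proved that $\mu_{e(h)}\in\mathcal M(\U)$ for $h\in\SQS$, and Tang, Wei and Shen \cite{TWS} proved the vanishing version on the circle. On the line, $\mu_{e(h)}\in\mathcal M_0(\U)$ was obtained for $h\in\Ss_{\rm uc}$ in \cite[Theorem 3]{WM}, and the case of general $h\in\Ss$ was left open there. We settle it in a relative form, in which $g$ and $h$ may even be singular.

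\begin{theorem}\label{C}
Let $g,h\in\QS$, $G=e(g)$ and $H=e(h)$. Then
\begin{enumerate}
\item $g\circ h^{-1}\in\SQS$ if and only if $\mu_{G\circ H^{-1}}\in\mathcal M(\U)$;
\item $g\circ h^{-1}\in\Ss$ if and only if $\mu_{G\circ H^{-1}}\in\mathcal M_0(\U)$.
\end{enumerate}
In particular, $\mu_{e(g)}\in\mathcal M_0(\U)$ for every $g\in\Ss$.
\end{theorem}

The case $g={\rm id}$ was known (see \cite[Section 5]{WM}), and (1) for $g,h\in\SQS$ follows from \cite{CZ} and \cite[Theorem 2]{WM}. Statement (2) is a Carleson measure counterpart of a theorem of Earle, Markovic and Saric \cite{EMS} on asymptotically conformal mappings.

Our proof also controls the dependence on the boundary map. The barycentric section $[h]\mapsto\mu_{e(h)}$ on $T_b$ is known to be continuous \cite{CZ} and G\^ateaux differentiable \cite{WZ} at the origin. Wei and Zinsmeister \cite{WZ}, working on the disk, raised the problem of its continuity at the other points. They noted that this would imply the contractibility of
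$$
T_b(\Gamma)=\{[h]\in T_b: h\Gamma h^{-1}\subset{\rm PSL}(2,\R)\}
$$
for every Fuchsian group $\Gamma$. A real-analytic section over the VMO Teichm\"uller space was constructed in \cite{WM21} by the heat kernel, but that extension is not conformally natural.

\begin{theorem}\label{D}
The barycentric section $T_b\to\mathcal M(\U)$ is real-analytic, and it restricts to a real-analytic section $T_v(\R)\to\mathcal M_0(\U)$. For every Fuchsian group $\Gamma$, the spaces $T_b(\Gamma)$ and $T_b(\Gamma)\cap T_v(\R)$ are contractible.
\end{theorem}

The paper is arranged as follows.
(Section 2): We fix the notation and state the results that we quote.
(Section 3): Theorems \ref{A} and \ref{B} are proved by real-variable arguments.
(Section 4): We measure the deviation of a mapping from affine maps at each location and scale, and obtain a Carleson estimate for it.
(Section 5): This deviation is shown to dominate the difference of the dilatations of two barycentric extensions pointwise, which gives Theorem \ref{C}.
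(Section 6): The same estimate for complex-valued mappings gives Theorem \ref{D}.

\section{Preliminaries}

Intervals denoted by $I$ or $J$ are bounded and closed, and $tI$ is the interval of length $t|I|$ concentric with $I$. We put $Q_I=I\times(0,|I|]$, and $I_z=[x-y,x+y]$ for $z=x+iy\in\U$. The symbol $\asymp$ denotes comparability up to multiplicative constants.

\subsection{Quasisymmetric homeomorphisms}
A $K$-quasiconformal homeomorphism of $\mathbb C$ distorts ratios of distances by at most the function $C_K\max\{t^K,t^{1/K}\}$ (see \cite[Section 3.10]{AIM}). By reflection, a $K$-quasisymmetric homeomorphism $k$ therefore satisfies
\begin{equation}\label{qs}
C^{-1}\left(\frac{|I|}{|J|}\right)^{K}\le\frac{|k(I)|}{|k(J)|}\le C\left(\frac{|I|}{|J|}\right)^{1/K}\qquad(I\subset J),
\end{equation}
where $C$ depends only on $K$. The inverse $k^{-1}$ is also $K$-quasisymmetric.

\subsection{BMO functions and $A_\infty$-weights}
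For a locally integrable complex-valued function $u$ with mean $u_J$ on $J$, let
$$
\|u\|_I=\sup_{J\subset I}\frac1{|J|}\int_J|u-u_J|,\qquad \|u\|_*=\sup_I\|u\|_I.
$$
The space $\BMO$ is given by $\|u\|_*<\infty$, modulo constants. A function $u\in\BMO$ is in $\VMO_h$ exactly when $\|u\|_I\to0$ as $|h(I)|\to0$. This is a closed subspace, and $\VMO=\VMO_{\rm id}$. The John--Nirenberg inequality \cite[Section VI.2]{Ga} states that
$$
|\{x\in J:|u(x)-u_J|>t\}|\le C_1|J|\exp(-C_2t/\|u\|_J)
$$
with absolute constants. By integration, there are absolute constants $\eta_0,C>0$ such that
\begin{equation}\label{exp}
\left(\frac1{|J|}\int_J\bigl(e^{|u-u_J|}-1\bigr)^2\right)^{1/2}\le C\|u\|_J\le\frac12\qquad\text{if }\|u\|_J\le\eta_0.
\end{equation}

The condition $h\in\SQS$ means that $|h(E)|/|h(I)|\le C(|E|/|I|)^\alpha$ for all $I$ and all measurable $E\subset I$. We call $C$ and $\alpha$ the $A_\infty$-constants of $h$. The class $\SQS$ is a subgroup of $\QS$ \cite{CF}. A weight $\omega$ is in $A_\infty$ if and only if $\omega_I\le C\exp((\log\omega)_I)$ for all $I$, and this constant controls the $A_\infty$-constants \cite{Hr}.

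The following is the local form of a theorem of Jones \cite{Jo}. It is taken from \cite[Section 3]{WM}, where the argument is attributed to \cite{ABL}.

\begin{lemma}\label{local}
If $k\in\SQS$ and $u\in\BMO$, then $\|u\circ k\|_I\le C\|u\|_{k(I)}$ for every $I$. Here $C$ depends only on the $A_\infty$-constants of $k^{-1}$.
\end{lemma}

\begin{proof}
For $J\subset I$, the John--Nirenberg inequality on $k(J)$ and the $A_\infty$-condition for $k^{-1}$ give
$$
|\{x\in J:|u(k(x))-u_{k(J)}|>t\}|\le C|J|\exp(-\alpha C_2t/\|u\|_{k(I)}).
$$
It remains to integrate in $t$.
\end{proof}

\subsection{Carleson measures and Teichm\"uller spaces}
Let $\mathcal L(\U)$ be the Banach space of measurable functions $\mu$ with finite norm
$$
\|\mu\|_{\mathcal L}=\|\mu\|_\infty+\sup_I\left(\frac1{|I|}\iint_{Q_I}|\mu|^2\frac{dxdy}{y}\right)^{1/2}.
$$
Its closed subspace $\mathcal L_0(\U)$ consists of those $\mu$ for which the quantity under the supremum tends to $0$ uniformly as $|I|\to0$. The sets $\mathcal M(\U)$ and $\mathcal M_0(\U)$ are the parts of these spaces where $\|\mu\|_\infty<1$. Quasiconformal self-maps of $\U$ are taken to fix $\infty$. Their dilatations satisfy
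\begin{equation}\label{chain}
|\mu_{G\circ H^{-1}}\circ H|=\frac{|\mu_G-\mu_H|}{|1-\overline{\mu_H}\mu_G|}.
\end{equation}

\begin{proposition}\label{known}
Let $G$ and $H$ be quasiconformal self-maps of $\U$.
\begin{enumerate}
\item If $\mu_G\in\mathcal M(\U)$, then $G|_\R\in\SQS$. If $\mu_G\in\mathcal M_0(\U)$, then $G|_\R\in\Ss$.
\item If $\mu_G,\mu_H\in\mathcal M(\U)$ and $H$ is bi-Lipschitz in the hyperbolic metric, then $\mu_{G\circ H^{-1}}\in\mathcal M(\U)$.
\end{enumerate}
\end{proposition}

Statement (1) is \cite[Theorem 2.3]{FKP} and \cite[Theorem 2.2]{Sh}. Statement (2) is \cite[Theorem 2 (1)]{WM}, which extends \cite[Lemma 10]{CZ}. It shows that the bi-Lipschitz maps with dilatation in $\mathcal M(\U)$ form a group. We also need it in a linear form.

\begin{lemma}\label{pull}
If $H$ is bi-Lipschitz and $\mu_H\in\mathcal M(\U)$, then $\nu\mapsto\nu\circ H$ is a bounded operator on $\mathcal L(\U)$.
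\end{lemma}

\begin{proof}
We have $\mu_{H^{-1}}\in\mathcal M(\U)$. For small $\nu\in\mathcal L(\U)$, take $G$ with $\mu_G=\mu_{H^{-1}}+\nu$. Then $|\nu\circ H|\le2|\mu_{G\circ H}|$ by \eqref{chain}, so $\nu\circ H\in\mathcal L(\U)$ by Proposition \ref{known} (2). The operator thus maps $\mathcal L(\U)$ into itself. Its graph is closed because it preserves the $L^\infty$-norm.
\end{proof}

By $[h]\mapsto\log h'$, we identify $T_b={\rm Aff}(\R)\backslash\SQS$ with an open subset of the real Banach space of real-valued BMO functions. Then $T_v(\R)=T_b\cap\VMO$. The Teichm\"uller projection $\pi:\mathcal M(\U)\to T_b$, $\mu_G\mapsto[G|_\R]$, is continuous, and the BMO topology coincides with the quotient topology. For these facts, see \cite{SW}, \cite{WMe} and \cite[Theorem 1.1 and Section 3]{Mat}.

\section{Composition: Proofs of Theorems \ref{A} and \ref{B}}

Both proofs start from the identity
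\begin{equation}\label{log}
\log(g\circ h^{-1})'=(\log g'-\log h')\circ h^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Lemma \ref{local} for $h$ and $h^{-1}$ gives $\|u\circ h^{-1}\|_{h(I)}\asymp\|u\|_I$. Together with \eqref{log}, this proves the first assertion, and it follows that the set in (d) is closed. Under (a) we have $\VMO\subset\VMO_h$, which gives (b). Clearly (b) implies (c) and (d).

Suppose that (a) fails. Then there are $d>0$ and intervals $J_n=[a_n,a_n+d]$ with $|h(J_n)|\to0$. They leave every compact set, so we may assume that they are disjoint. Take a non-zero real function $\phi\in C_c^\infty(0,1)$ and put
$$
u(x)=\sum_n\phi\left(\frac{x-a_n}{d}\right).
$$
This function is bounded and Lipschitz, so $u\in\VMO$. Its mean oscillation on $J_n$ is positive and independent of $n$, so $u\notin\VMO_h$.

For $g\in\Ss$ and $t\in\R$, the map $g_t(x)=\int_0^xe^{tu}g'$ belongs to $\Ss$, since $u$ is bounded. By the first assertion, $g_t\circ h^{-1}\in\Ss$ for at most one $t$. As $[g_t]\to[g]$ when $t\to0$, (d) fails. For $g={\rm id}$, every $g_t$ is bi-Lipschitz and hence in $\Ss_{\rm uc}$. Thus (c) fails too.
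\end{proof}

\begin{corollary}
We have $\Ss_{\rm uc}=\{f\in\QS:\Ss\circ f=\Ss\}$. Moreover, $\Ss_{\rm uc}$ is maximal among the groups contained in $\Ss$.
\end{corollary}

\begin{proof}
The group $\Ss_{\rm uc}$ preserves $\Ss$ by (a) $\Rightarrow$ (b). Suppose that $\Ss\circ f=\Ss$, or that $f$ lies in a group between $\Ss_{\rm uc}$ and $\Ss$. Then $f$ and $f^{-1}$ belong to $\Ss$ and satisfy (c). Hence both are uniformly continuous.
\end{proof}

For Theorem \ref{B}, we use the power maps
$$
p_a(x)={\rm sgn}(x)\bigl((1+|x|)^a-1\bigr),\qquad p_a\circ p_b=p_{ab}.
$$
The map $p_2$ occurs in the counterexample of \cite{WM19}.

\begin{lemma}\label{power}
The following hold for every $a>0$:
\begin{enumerate}
\item $p_a\in\SQS$ and $\VMO^a=\VMO_{p_a}$;
\item a locally Lipschitz function $u\in\BMO$ with $|u'(x)|\le C(1+|x|)^{a-1}$ belongs to $\VMO^a$;
\item $p_a\in\Ss^\cap$ and $\Ss^a=\Ss\circ p_a$.
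\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\langle I\rangle$. If $|I|\le R/2$, then $R/2\le1+|x|\le R$ on $I$. If $|I|>R/2$, the same holds on a subinterval of length $R/2$, while $|I|\le2R$ and $|p_a(I)|\le2R^a$. In both cases $|p_a(I)|\asymp|I|_a$. For $a\ge1$, this reads $\sup_Ip_a'\asymp|p_a(I)|/|I|$. Hence $p_a$ and $p_{1/a}=p_a^{-1}$ are in $\SQS$, and (1) follows.

In (2), the oscillation of $u$ on $I$ is at most a constant multiple of $|p_a(I)|$. Since $|(\log p_a')'|=|a-1|/(1+|x|)$, (2) shows that $p_a\in\Ss^b$ for all $b>0$. Finally, let $f\in\SQS$. By Theorem \ref{A}, $f\circ p_a^{-1}\in\Ss$ if and only if $\log f'-\log p_a'\in\VMO^a$, that is, $f\in\Ss^a$.
\end{proof}

\begin{proposition}\label{shift}
If $k\in\SQS$ is $K$-quasisymmetric and $u\in\VMO^a$, then $u\circ k\in\VMO^{aK^2}$.
\end{proposition}

\begin{proof}
The constants in this proof depend on $k$ and $a$. Let $R=\langle I\rangle$ and $J=[-R,R]$, so that $J$ contains $I$ and $[-1,1]$. We claim that $\langle k(I)\rangle\asymp|k(J)|$. First,
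$$
\langle k(I)\rangle\le1+|k(0)|+|k(J)|\le C|k(J)|.
$$
The reverse inequality is clear if $R<2$. If $R\ge2$, take $x\in I$ with $|x|=R-1\ge|J|/4$. Then \eqref{qs} gives $|k(J)|\le C|k(x)-k(0)|\le C\langle k(I)\rangle$.

By the claim and two more applications of \eqref{qs},
$$
|k(I)|_a\asymp\frac{|k(I)|}{|k(J)|}\,|k(J)|^a\le C\left(\frac{|I|}{R}\right)^{1/K}R^{aK}=C\bigl(|I|_{aK^2}\bigr)^{1/K}.
$$
Hence $\|u\circ k\|_I\le C\|u\|_{k(I)}\to0$ as $|I|_{aK^2}\to0$, by Lemmas \ref{local} and \ref{power} (1).
\end{proof}

The two factors $K$ in the exponent come from the distortion at large and at small scales. The next example realizes both at once.

\begin{proposition}\label{sharp}
For every $a>0$ and $K>1$, there are $g,h\in\Ss^a$ such that $h$ is $K$-quasisymmetric and $g\circ h^{-1}\notin\Ss^b$ for all $b<aK^2$.
\end{proposition}

\begin{proof}
Let $\kappa\in\{K,1/K\}$, and let $E\subset\R$ be a closed set containing a half-line $(-\infty,t_0]$. Put $\theta(t)=1+(\kappa-1)\min\{1,{\rm dist}(t,E)\}$, and take a positive solution $\rho$ of $r\rho'(r)/\rho(r)=\theta(\log r)$. The radial stretching $S(z)=\rho(|z|)z/|z|$ is $K$-quasiconformal. It is linear on each disk or annulus on which $\log|z|\in E$. On $\R$ we have $S'(x)=\theta(\log|x|)\rho(|x|)/|x|$. Thus $\log S'$ is locally Lipschitz, and
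\begin{equation}\label{stretch}
|(\log S')'(x)|\le C_K/\max\{|x|,e^{t_0}\}.
\end{equation}

For $n\ge2$, set $x_n=e^{n^2}$, $R_n=x_n/2$ and $s_n=R_nx_n^{-a}$. The closed disks $D_n=\{|z-x_n|\le R_n\}$ are disjoint. Let $\Phi$ be the stretching with
$$
\kappa=1/K,\qquad E=(-\infty,0]\cup\bigcup_{n\ge2}[n^2-1,n^2+1],\qquad\rho(1)=1.
$$
It is linear on each $D_n$. Let $S_n$ be the stretching with
$$
\kappa=K,\qquad E=\R\setminus(\log s_n,\log R_n),\qquad\rho(R_n)=R_n.
$$
Define $\Psi(z)=x_n+S_n(z-x_n)$ on $D_n$, and $\Psi(z)=z$ outside these disks. Since $\Psi(D_n)=D_n$, at almost every point one of the two factors of $\Phi\circ\Psi$ is conformal. Hence $h=\Phi\circ\Psi|_\R$ is $K$-quasisymmetric.

We check that $h\in\SQS$. Consider a radial map $S$ with $1\le r\rho'/\rho\le K$, an interval $I$, and $m=\max_I|x|$. Then $S'\le K\rho(m)/m$ on $I$. On the part of $I$ where $|x|\ge m/2$, which is at least one third of $I$, we have $S'\ge2^{1-K}\rho(m)/m$. Therefore
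\begin{equation}\label{rh}
\sup_IS'\le3K2^{K-1}|S(I)|/|I|.
\end{equation}
This applies to $\Phi^{-1}$, and to $\Psi$ on intervals contained in a single $D_n$. For any other interval $I$, the middle halves of the intervals $D_n\cap\R$ cover at most two thirds of $I$. Outside them $\Psi'\ge2^{1-K}$, and everywhere $\Psi'\le K$. So $\Psi$ satisfies \eqref{rh} for all $I$. Since \eqref{rh} implies the $A_\infty$-condition, $h\in\SQS$.

As $\Phi'$ is constant on each $D_n\cap\R$, we have $\log h'=\log\Phi'+\log\Psi'$. Also $1/s_n\asymp(1+|x|)^{a-1}$ on $D_n\cap\R$. By \eqref{stretch} and Lemma \ref{power} (2), $h\in\Ss^a$.

The map $h$ is affine on $J_n=[x_n-s_n,x_n+s_n]$. Integrating $\theta$, we find that $y_n=\Phi(x_n)$ satisfies $\log y_n=n^2/K+O(n)$, and that $S_n(s_n)\asymp R_nx_n^{-aK}$. Thus $I_n=h(J_n)$ has center $y_n$ and length comparable to $y_nx_n^{-aK}$. For $b<aK^2$, it follows that
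$$
\log|I_n|_b=(b/K-aK)n^2+O(n)\to-\infty.
$$
Take a non-zero real function $\phi\in C_c^\infty(-1,1)$, and set $u(x)=\sum_n\phi((x-x_n)/s_n)$ and $g(x)=\int_0^xe^u$. Then $g$ is bi-Lipschitz, and $g\in\Ss^a$ by Lemma \ref{power} (2). By \eqref{log}, the mean oscillation of $\log(g\circ h^{-1})'$ on $I_n$ equals that of $\phi$ on $[-1,1]$. Hence $g\circ h^{-1}\notin\Ss^b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Statement (1) follows from Propositions \ref{shift} and \ref{sharp}, by \eqref{log} and the identity $\log(g\circ h)'=\log g'\circ h+\log h'$. It implies that $\Ss^\cup$ and $\Ss^\cap$ are groups.

By Lemma \ref{power} (3), every $f\in\Ss^a$ can be written as $f=g\circ p_a=g\circ p_{1/a}^{-1}$ with $g,p_a,p_{1/a}\in\Ss$. This proves (2).

Let $g\in\Ss^\cap$, and let $h\in\Ss$ be $K$-quasisymmetric. Proposition \ref{shift} with $a=K^{-2}$ gives $\log g'\circ h\in\VMO$, so $g\circ h\in\Ss$. Conversely, if $g\circ p_{1/a}\in\Ss$ for every $a$, then $g\in\Ss\circ p_a=\Ss^a$ for every $a$. This proves (3).
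\end{proof}

\section{Deviation from affine maps}

In this section, $f:\R\to\mathbb C$ is continuous and injective. Complex values are needed only for Theorem \ref{D}. Let
$$
\chi(s,t)=\frac{2|s-t|}{\sqrt{1+|s|^2}\sqrt{1+|t|^2}}
$$
be the chordal distance, and put $A_z(s)=x+ys$ for $z=x+iy\in\U$.

\begin{definition}
For $J=[p,q]$, we set
$$
\beta_f(J)=\sup_{x\in J}\left|\frac{f(x)-f(p)}{f(q)-f(p)}-\frac{x-p}{q-p}\right|.
$$
For $z\in\U$, let $f_{[z]}=L\circ f\circ A_z$, where $L$ is the complex affine map for which $f_{[z]}(\pm1)=\pm1$. We set
$$
\delta_f(z)=\sup_{s\in\R}\chi(f_{[z]}(s),s).
$$
\end{definition}

The quantity $\beta_f$ is a variant of the $\beta$-numbers of Jones \cite{Jo2}. We first show that it controls $\delta_f$.

\begin{lemma}\label{delta}
Suppose either that $f\in\QS$ is $K$-quasisymmetric and $\varepsilon=1/K$, or that $\beta_f(J)\le1/36$ for all $J$ and $\varepsilon=1/2$. Then $|f_{[z]}(s)|\ge c|s|^\varepsilon$ for $|s|\ge1$, and
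$$
\delta_f(z)\le C\sum_{j\ge0}2^{-j\varepsilon}\beta_f(2^jI_z).
$$
The constants $c,C>0$ depend only on $K$ in the first case and are absolute in the second.
\end{lemma}

\begin{proof}
Write $F=f_{[z]}$ and $\beta_j=\beta_f(2^jI_z)$. Let $\ell_j(s)=a_js+b_j$ agree with $F$ at $\pm2^j$, and put $d_j=2^j|a_j|$. Then $\ell_0={\rm id}$, and $|F-\ell_j|\le2d_j\beta_j$ on $[-2^j,2^j]$. Evaluating at $\pm2^{j-1}$, we obtain
\begin{equation}\label{ab}
|a_{j-1}-a_j|\le4|a_j|\beta_j,\qquad|b_{j-1}-b_j|\le2d_j\beta_j\qquad(j\ge1).
\end{equation}

In the first case, the growth estimate follows from \eqref{qs}. In the second, \eqref{ab} gives $d_j\ge\sqrt2\,d_{j-1}$, and then $|b_n|\le\frac1{18}\sum_{j\le n}d_j\le\frac7{36}d_n$. For $n\ge1$ and $2^{n-1}\le|s|\le2^n$, we get
$$
|F(s)|\ge\left(\tfrac12-\tfrac7{36}-\tfrac2{36}\right)d_n=\tfrac14d_n\ge\tfrac14|s|^{1/2}.
$$

Now fix $s\in\R$. Let $n\ge0$ be the least integer with $|s|\le2^n$, and put $\Sigma=\sum_{j\le n}\beta_j$. Suppose that $\Sigma\le c_0$, where $c_0$ is a small absolute constant. Then \eqref{ab} gives $|a_j-1|\le C\Sigma$ for $j\le n$, and $|b_n|\le C2^n\Sigma$. Hence $|F(s)-s|\le C2^n\Sigma$. If $n\ge1$, we have $|s|\ge2^{n-1}$, and so $|F(s)|\ge2^{n-2}$ for small $c_0$. For every $n\ge0$, it follows that $\chi(F(s),s)\le C2^{-n}\Sigma$.

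If $\Sigma>c_0$, the growth estimate gives
$$
\chi(F(s),s)\le\chi(F(s),\infty)+\chi(s,\infty)\le C2^{-n\varepsilon}\le Cc_0^{-1}2^{-n\varepsilon}\Sigma.
$$
In either case we conclude by $2^{-n\varepsilon}\Sigma\le\sum_j2^{-j\varepsilon}\beta_j$.
\end{proof}

For a locally integrable function $w$ and $J=[p,q]$, put
$$
\gamma(w,J)=\frac1{|J|}\sup_{x\in J}\left|\int_p^x(w-w_J)\right|.
$$
This is unchanged by adding a constant to $w$. For locally absolutely continuous $f$, we have $\beta_f(J)=\gamma(f',J)/|(f')_J|$. The next lemma is a case of Dorronsoro's theorem \cite{Do}, for which we include a short proof.

\begin{lemma}\label{dor}
For $w\in L^2(\R)$, we have $\iint_\U\gamma(w,I_z)^2\,dxdy/y\le C\|w\|_2^2$.
\end{lemma}

\begin{proof}
Let $W'=w$ and $\Delta(x,t)=W(x+t)+W(x-t)-2W(x)$. By Plancherel's theorem, $\iint_\U|\Delta(x,t)|^2t^{-3}dxdt=C\|w\|_2^2$. The dyadic subintervals of $I_z$ of generation $n$ have midpoints $x+c_{n,i}y$ for $1\le i\le2^n$, where $c_{n,i}$ does not depend on $z$. Summing the differences of the successive piecewise linear interpolations of $W$ on $I_z$, we obtain
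$$
\gamma(w,I_z)\le\sum_{n\ge0}\frac1{4y}\Bigl(\sum_i|\Delta(x+c_{n,i}y,2^{-n}y)|^2\Bigr)^{1/2}.
$$
By a change of variables, the norm of the $n$-th term in $L^2(dxdy/y)$ is $C2^{-n/2}\|w\|_2$. These norms are summable.
\end{proof}

\begin{lemma}\label{beta}
Let $f$ be a primitive of $e^v$. If $\|v\|_J\le\eta_0$, then $\beta_f(J)\le C\|v\|_J$. If $\|v\|_{3I}\le\eta_0$, then
$$
\iint_{Q_I}\beta_f(I_z)^2\frac{dxdy}y\le C|I|\,\|v\|_{3I}^2.
$$
The constants are absolute.
\end{lemma}

\begin{proof}
If $\|v\|_J\le\eta_0$, then \eqref{exp} gives
\begin{equation}\label{mean}
|(e^{v-v_J})_J|\ge1/2.
\end{equation}
Hence $\beta_f(J)\le2\gamma(e^{v-v_J}-1,J)\le C\|v\|_J$, again by \eqref{exp}.

For the second assertion, we use a stopping time argument. We may assume that $\eta=\|v\|_{3I}>0$. Given $J\subset I$, let $J_i$ be the maximal dyadic subintervals of $J$ on which the mean of $|v-v_J|$ exceeds $2\eta$. Then $\sum|J_i|\le|J|/2$. Put $\Omega_J=Q_J\setminus\bigcup_iQ_{J_i}$.

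For $z=x+iy\in\Omega_J$, take a dyadic subinterval $J'\ni x$ of $J$ with $|J'|/2<y\le|J'|$. It is contained in no $J_i$, so $|v_{J'}-v_J|\le2\eta$. Since $I_z\subset3J'$ and $|I_z|>|J'|$, each of $|v_{I_z}-v_{3J'}|$, $|v_{3J'}-v_{J'}|$ and $|v_J-v_{3J}|$ is at most $3\eta$. Thus $|v_{I_z}-v_{3J}|\le11\eta$. With $w=(e^{v-v_{3J}}-1)1_{3J}$, \eqref{mean} yields
$$
\beta_f(I_z)=\frac{\gamma(w,I_z)}{|(e^{v-v_{3J}})_{I_z}|}\le2e^{11\eta_0}\gamma(w,I_z).
$$
By Lemma \ref{dor} and \eqref{exp}, the integral of $\beta_f(I_z)^2/y$ over $\Omega_J$ is at most $C\eta^2|J|$.

We apply this to $I$, then to its stopping intervals, and so on. The intervals of the $m$-th generation have total length at most $2^{-m}|I|$. In particular, the heights of their boxes tend to $0$, so the regions $\Omega_J$ cover $Q_I$. Summation completes the proof.
\end{proof}

We decrease $\eta_0$ so that $\|v\|_J\le\eta_0$ implies $\beta_f(J)\le1/36$. If $\|v\|_*\le\eta_0$, a primitive of $e^v$ is automatically injective by \eqref{mean}.

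\begin{proposition}\label{carleson}
Let $f$ be a primitive of $e^v$. Suppose either that $f\in\SQS$ and $v=\log f'$, or that $v$ is complex-valued and $\|v\|_*\le\eta_0$. Then there are $C,\varepsilon>0$ such that
$$
\frac1{|I|}\iint_{Q_I}\delta_f(z)^2\frac{dxdy}y\le C\sum_{j\ge0}(j+1)2^{-j\varepsilon}\|v\|^2_{2^{j+2}I}
$$
whenever $\|v\|_{3I}\le\eta_0$. In the second case, $\|\delta_f\|_{\mathcal L}\le C\|v\|_*$ with an absolute constant $C$.
\end{proposition}

\begin{proof}
In both cases, $\beta_f(J)\le C\|v\|_J$ for every $J$. This follows from Lemma \ref{beta}, together with the fact that $\beta_f\le1$ for increasing $f$. By Lemma \ref{delta} and the Cauchy--Schwarz inequality, $\delta_f(z)^2\le C\sum_j2^{-j\varepsilon}\beta_f(2^jI_z)^2$. Moreover,
$$
\iint_{Q_I}\beta_f(2^jI_z)^2\frac{dxdy}y=\int_I\int_0^{2^j|I|}\beta_f(I_z)^2\frac{dy}y\,dx.
$$
The part $y\le|I|$ is estimated by Lemma \ref{beta}. In the remaining part $I_z\subset2^{j+2}I$, so it contributes at most $Cj|I|\,\|v\|^2_{2^{j+2}I}$. This proves the inequality. In the second case all constants are absolute, and Lemma \ref{delta} also gives $\delta_f\le C\|v\|_*$ everywhere.
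\end{proof}

\section{The barycentric extension: Proof of Theorem \ref{C}}

We recall the following facts from \cite{DE}. Let $\varphi$ be a sense-preserving homeomorphism of $\mathbb S$. For $z$ in the unit disk $\mathbb D$, the point $e(\varphi)(z)$ is the unique $w\in\mathbb D$ with
$$
\int_{\mathbb S}\frac{\varphi(\xi)-w}{1-\bar w\varphi(\xi)}\,\frac{1-|z|^2}{|\xi-z|^2}\,|d\xi|=0.
$$
The map $e(\varphi)$ is a sense-preserving diffeomorphism of $\mathbb D$ with boundary values $\varphi$. The operator $e$ commutes with composition by M\"obius automorphisms on both sides. If $\varphi$ is quasisymmetric, then $e(\varphi)$ is quasiconformal and bi-Lipschitz in the hyperbolic metric. The extension is transferred to $\U$ by $T(z)=(z-i)/(z+i)$.

Let $B(\varphi,r)$ denote an open ball in the Banach algebra $C(\mathbb S)$ of complex-valued continuous functions. As in the real-analyticity arguments of \cite{DE}, we apply the implicit function theorem to the barycenter equation.

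\begin{lemma}\label{implicit}
For every sense-preserving homeomorphism $\varphi_0$ of $\mathbb S$, there are $r>0$ and a holomorphic function $m:B(\varphi_0,r)\to\mathbb D$ such that $m(\varphi)=-\mu_{e(\varphi)}(0)$ for all sense-preserving homeomorphisms $\varphi$ of $\mathbb S$ in this ball.
\end{lemma}

\begin{proof}
Post-composition with a M\"obius automorphism of $\mathbb D$ is holomorphic near $\varphi_0$ in $C(\mathbb S)$, and it does not change $\mu_{e(\varphi)}$. So we may assume that $e(\varphi_0)(0)=0$. For independent complex variables $z,z^*,w,w^*$ near $0$, consider the system
$$
\int_{\mathbb S}\frac{\varphi-w}{1-w^*\varphi}\,P\,\frac{|d\xi|}{2\pi}=0,\qquad
\int_{\mathbb S}\frac{1-w^*\varphi}{\varphi-w}\,P\,\frac{|d\xi|}{2\pi}=0,
$$
where $P=(1-zz^*)/((\xi-z)(\bar\xi-z^*))$. The left sides are holomorphic in $(\varphi,z,z^*,w,w^*)$ near $(\varphi_0,0,0,0,0)$, and they vanish at that point. Their Jacobian with respect to $(w,w^*)$ there is $1-|c|^2$, where $c$ is the mean of $\varphi_0^2$. We have $|c|<1$ because $\varphi_0^2$ is unimodular and not constant. Hence the system has a locally unique holomorphic solution $(W,W^*)(\varphi,z,z^*)$.

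If $|\varphi|=1$ and $z^*=\bar z$, the set of solutions is invariant under $(w,w^*)\mapsto(\overline{w^*},\bar w)$. By uniqueness, $W^*=\overline W$. For a sense-preserving homeomorphism $\varphi$, this means that $W(\varphi,z,\bar z)=e(\varphi)(z)$. We set
$$
m(\varphi)=-\frac{\partial_{z^*}W(\varphi,0,0)}{\partial_zW(\varphi,0,0)}.
$$
Since $e(\varphi_0)$ has positive Jacobian, $m$ is holomorphic and $|m|<1$ near $\varphi_0$.
\end{proof}

We now use conformal naturality and compactness, in the manner of \cite{DE,EMS}. Fix $h\in\QS$ and $H=e(h)$. For $z\in\U$, put
$$
h^z=A_{H(z)}^{-1}\circ h\circ A_z,\qquad\varphi^z=T\circ h^z\circ T^{-1}.
$$
The maps $e(\varphi^z)$ fix $0$ and have the same maximal dilatation as $H$. By Mori's theorem \cite[Chapter III]{Ah}, they and their inverses are equicontinuous on $\overline{\mathbb D}$. Therefore the closure of $\{\varphi^z:z\in\U\}$ in $C(\mathbb S)$ is compact and consists of sense-preserving homeomorphisms.

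We cover this closure by finitely many balls $B(\varphi_i,r_i/2)$, where $B(\varphi_i,r_i)$ and the function $m_i$ are given by Lemma \ref{implicit}. Put $r=\min r_i/2$. Let $m^z=m_i$ for the least $i$ with $\varphi^z\in B(\varphi_i,r_i/2)$. This index is a Borel function of $z$. Since $T'(i)/\overline{T'(i)}=-1$ at the imaginary unit, we have $m^z(\varphi^z)=\mu_H(z)$. The Schwarz lemma on complex lines through $\varphi^z$ gives
\begin{equation}\label{schwarz}
|m^z(\psi)-\mu_H(z)|\le\frac2r\|\psi-\varphi^z\|_\infty\qquad(\psi\in B(\varphi^z,r)).
\end{equation}

\begin{proposition}\label{pointwise}
For every $f\in\QS$ and $z\in\U$, we have
$$
|\mu_{e(f\circ h)}(z)-\mu_H(z)|\le\frac2r\,\delta_f(H(z)).
$$
Consequently, $|\mu_{e(f\circ h)\circ H^{-1}}|\le C\delta_f$ on $\U$, where $C$ depends only on $h$.
\end{proposition}

\begin{proof}
Put
\begin{equation}\label{psi}
\psi^z=T\circ f_{[H(z)]}\circ h^z\circ T^{-1}.
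\end{equation}
The map $f_{[H(z)]}\circ h^z$ is $f\circ h\circ A_z$ followed by an element of ${\rm Aff}(\R)$. Hence $-\mu_{e(\psi^z)}(0)=\mu_{e(f\circ h)}(z)$. Since $|T(s)-T(t)|=\chi(s,t)$ for real $s$ and $t$, we have $\|\psi^z-\varphi^z\|_\infty=\delta_f(H(z))$. If this number is less than $r$, we apply \eqref{schwarz}. Otherwise the first inequality is trivial. The second follows from \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The ``if'' parts follow from Proposition \ref{known} (1). Suppose that $f=g\circ h^{-1}\in\SQS$, and let $v=\log f'$. If $\|v\|_*\le\eta_0$, then $\mu_{G\circ H^{-1}}\in\mathcal M(\U)$ by Propositions \ref{carleson} and \ref{pointwise}.

In general, we divide $f$ into small factors, a device that goes back to Semmes \cite{Se}. Let $f_t(x)=tf(0)+\int_0^xe^{tv}$ for $0\le t\le1$. By Jensen's inequality,
$$
(e^{tv})_I\le\bigl((e^v)_I\bigr)^t\le C\exp(tv_I).
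$$
So the maps $f_t$ belong to $\SQS$ with uniform $A_\infty$-constants. By \eqref{log} and Lemma \ref{local},
$$
\|\log(f_t\circ f_s^{-1})'\|_*\le C|t-s|\,\|v\|_*.
$$
Choose $N$ with $C\|v\|_*/N\le\eta_0$, and put $H_j=e(f_{j/N}\circ h)$. Then $H_0=H$ and $H_N=G$. Each $H_j\circ H_{j-1}^{-1}$ is bi-Lipschitz, and its dilatation is in $\mathcal M(\U)$ by the case already treated. By Proposition \ref{known} (2), the same is true of their composition $G\circ H^{-1}$. This proves (1).

Suppose now that $v\in\VMO$. Then $\|v\|_{3I}\le\eta_0$ for all sufficiently short $I$, so the inequality of Proposition \ref{carleson} applies to $f$ itself. For each $j$, the norm $\|v\|_{2^{j+2}I}$ is at most $\|v\|_*$ and tends to $0$ uniformly as $|I|\to0$. Hence the whole series tends to $0$ uniformly. By Proposition \ref{pointwise} and (1), $\mu_{G\circ H^{-1}}\in\mathcal M_0(\U)$. This proves (2). The last assertion is the case $h={\rm id}$.
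\end{proof}

\section{The barycentric section: Proof of Theorem \ref{D}}

We extend the section holomorphically to a complex neighborhood of each point of $T_b$. We use the following form of a standard criterion.

\begin{lemma}\label{holo}
Let $X$ be $C(\mathbb S)$ or $\mathcal L(\U)$. For each $u$ in an open ball of a complex Banach space, let $F(u)\in X$ be an everywhere defined function. Suppose that $\|F(u)\|_X\le M$ for all $u$, and that $u\mapsto F(u)(p)$ is holomorphic on complex lines for every point $p$. Then $F$ is a holomorphic map into $X$.
\end{lemma}

\begin{proof}
Suppose that $u+\tau u_1$ lies in the ball for $|\tau|\le1$. The pointwise Taylor coefficients of $F(u+\tau u_1)$ are
$$
c_n(p)=\frac1{2\pi}\int_0^{2\pi}F(u+e^{i\theta}u_1)(p)\,e^{-in\theta}d\theta.
$$
They belong to $X$ and satisfy $\|c_n\|_X\le2M$. This follows from dominated convergence for $C(\mathbb S)$, and from Minkowski's inequality for $\mathcal L(\U)$. Thus the Taylor series converges in $X$ for $|\tau|<1$. A bounded map that is holomorphic on complex lines is holomorphic.
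\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Fix $h\in\SQS$, and keep the notation $H$, $\varphi^z$, $m^z$ and $r$ of Section 5. By Theorem \ref{C}, $\mu_H\in\mathcal M(\U)$. For a complex-valued $u\in\BMO$ with $\|u\|_*<\eta$, put
$$
v=u\circ h^{-1},\qquad f(x)=\int_0^xe^v.
$$
The normalized maps $f_{[z]}$ do not change when a constant is added to $u$. By Lemma \ref{local} and Proposition \ref{carleson}, we can choose $\eta>0$ so small that
$$
\|v\|_*<\eta_0,\qquad\|\delta_f\|_{\mathcal L}\le C\|u\|_*,\qquad\sup\delta_f<\min\{1/2,r/4\}.
$$

Define $\psi^z=\psi^z(u)$ by \eqref{psi}. Since $T$ is an isometry for $\chi$, we have $|T(t)-T(s)|\le2\chi(t,s)$ whenever $s\in\R$ and $\chi(t,s)\le1/2$. Hence
\begin{equation}\label{close}
\|\psi^z(u)-\varphi^z\|_\infty\le2\delta_f(H(z))<r/2.
\end{equation}
By Lemma \ref{delta}, $f(s)\to\infty$ as $|s|\to\infty$. It follows that $\psi^z(u)(\xi)$ is jointly continuous in $(z,\xi)\in\U\times\mathbb S$, with value $1$ at $\xi=1$. In particular, $z\mapsto\psi^z(u)$ is continuous into $C(\mathbb S)$. Thus
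$$
\sigma(u)(z)=m^z(\psi^z(u))
$$
is a Borel function of $z$. By \eqref{schwarz}, \eqref{close} and Lemma \ref{pull},
\begin{equation}\label{bounded}
\|\sigma(u)-\mu_H\|_{\mathcal L}\le\frac4r\|\delta_f\circ H\|_{\mathcal L}\le C\|u\|_*.
\end{equation}

Along a complex line, $f(x)=\int_0^xe^{v+\tau v_1}$ is holomorphic near $\tau=0$. Indeed, $e^{|v|+t|v_1|}$ is locally integrable for small $t>0$, by \eqref{exp} and the Cauchy--Schwarz inequality. Since $f$ is injective, $f_{[z]}(s)$ is also holomorphic on complex lines. By \eqref{close}, the pole of $T$ is avoided, so the same holds for $\psi^z(u)(\xi)$. Lemma \ref{holo} shows that $u\mapsto\psi^z(u)\in C(\mathbb S)$ is holomorphic for each $z$. As $m^z$ does not depend on $u$, the function $u\mapsto\sigma(u)(z)$ is holomorphic. By \eqref{bounded} and Lemma \ref{holo} again, $\sigma$ is holomorphic into $\mathcal L(\U)$.

For real $u$, the map $f\circ h$ represents the point $\log h'+u$ of $T_b$, and $\sigma(u)=\mu_{e(f\circ h)}$ by the proof of Proposition \ref{pointwise}. Hence the barycentric section is real-analytic near $[h]$. By Theorem \ref{C}, it maps $T_v(\R)$ into the closed subspace $\mathcal L_0(\U)$. This gives the assertion on its restriction.

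Finally, we use the contraction of Douady and Earle,
$$
([h],t)\longmapsto\pi(t\mu_{e(h)})\qquad(0\le t\le1).
$$
By what we have proved, it is continuous on $T_b\times[0,1]$, and it joins the constant map $[{\rm id}]$ to the identity. If $[h]\in T_b(\Gamma)$, conformal naturality shows that $\mu=\mu_{e(h)}$ satisfies $(\mu\circ A)\overline{A'}/A'=\mu$ for all $A\in\Gamma$. The same holds for $t\mu$, so the homotopy preserves $T_b(\Gamma)$. It also preserves $T_v(\R)$, by Theorem \ref{C} and Proposition \ref{known} (1). Therefore $T_b(\Gamma)$ and $T_b(\Gamma)\cap T_v(\R)$ are contractible.
\end{proof}

\end{document}
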